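\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\an}{\mathrm{an}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rel}{\mathrel{R}}
\newcommand{\starrightarrow}{\ *\!\!\rightarrow}

\title{A short proof that weak equivalence classes of\\ local independence graphs have greatest elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed mixed graphs (DMGs) represent the local independences of a partially observed stochastic process by means of $\mu$-separation. A homogeneous weak equivalence identifies two DMGs when they have the same separations for every conditioning set in a prescribed collection. \citet{mogensen2023} proved that each of its classes has a greatest element, and gave conditions that determine the edges of this graph. We derive the theorem from one short induction, which shows that these conditions, read as inference rules, generate $\mu$-connection.

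We then give a shorter proof of the other principal result of that paper, the coNP-completeness of Markov equivalence for sparse DMGs. It lowers the bound on node connectivity from $16$ to $10$.
\end{abstract}

\section{Introduction}

Local independence expresses that the history of one coordinate of a stochastic process is of no help in predicting the immediate future of another, once the histories of certain coordinates are known. The notion goes back to \citet{schweder1970}, and \citet{didelez2008} built a graphical theory on it. When only some coordinates are observed, the appropriate graphs are \emph{directed mixed graphs} (DMGs), and independences are read from them by an asymmetric criterion called \emph{$\mu$-separation} \citep{mogensenHansen2020}.

Different DMGs can have the same separations. \citet{mogensenHansen2020} showed that each of the resulting Markov equivalence classes has a member containing all the others. \citet{mogensen2023} extended this to every \emph{homogeneous weak equivalence}, under which graphs are compared only on a chosen collection of conditioning sets. The extension was motivated by a hardness result: deciding Markov equivalence is coNP-complete \citep{mogensenThesis}, and it remains so for sparse graphs \citep{mogensen2023}. Greatest elements have since been found for other asymmetric criteria by \citet{manten2025} and \citet{kempf2026}. The two existing proofs for $\mu$-separation that we know of add one edge at a time and reroute connecting walks around it. This takes a number of cases, as the new edge can be used repeatedly and can open colliders elsewhere in the graph.

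We give a proof of the greatest element theorem which involves no rerouting. Every connecting walk whose colliders lie in the conditioning set can be cut at an edge in such a way that each remaining piece is trivial or again connecting. The cut can take six forms, and these correspond exactly to the conditions that define the greatest element. The theorem follows by induction on the length of the walk. It is standard to work with walks whose colliders lie in the conditioning set, and to compute connections recursively while keeping track of edge marks \citep[e.g.,][]{shachter1998,zander2019,zhao2024}. The point of our cut is that the recursion refers to $\mu$-connection alone, so that all of its premises can be read from the independence model.

Section \ref{sec:graphs} fixes the notation. Section \ref{sec:greatest} proves the greatest element theorem, including the description of the edges, and compares the argument with the earlier ones. Section \ref{sec:hard} proves the hardness theorem with a smaller construction, and Section \ref{sec:discuss} concludes. The only outside result we rely on is the NP-completeness of 3SAT, in Section \ref{sec:hard}.

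\section{Graphs and weak equivalence}
\label{sec:graphs}

We use the definitions of \citet{mogensen2023}. The arguments are purely graphical, and we refer to that paper for the link to stochastic processes.

\subsection{Graphs}

A DMG, $\cG=(V,E)$, has a finite node set and edges that are \emph{directed}, $\alpha\rightarrow\beta$, or \emph{bidirected}, $\alpha\leftrightarrow\beta$. The first has a \emph{tail} at $\alpha$ and a \emph{head} at $\beta$, and the second has two heads. Loops of both kinds are allowed, and different edges may join the same two nodes. For graphs on the same nodes, $\cG_1\subseteq\cG_2$ denotes inclusion of edge sets, and $\cG+e$ is $\cG$ with the edge $e$ added.

A \emph{walk} may repeat nodes and edges. It records the direction in which each edge is traversed, also when the edge is a loop, and it is \emph{trivial} if it has no edges. An interior occurrence of a node is a \emph{collider} if both neighboring edges on the walk have a head there, and a \emph{noncollider} otherwise. The set $\an(C)$ consists of $C$ and the nodes that have a directed walk into $C$.

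\begin{defn}[$\mu$-connecting walk]
A nontrivial walk from $\gamma$ to $\delta$ is \emph{$\mu$-connecting given $C\subseteq V$} if $\gamma$ and all noncolliders lie outside $C$, all colliders lie in $\an(C)$, and the walk ends with a head at $\delta$. We call it \emph{strict} if, moreover, all colliders lie in $C$. We write
\[
R_C(\cG)=\{(\gamma,\delta): \text{$\cG$ has a $\mu$-connecting walk from $\gamma$ to $\delta$ given $C$}\}.
\]
\end{defn}

Clearly, $\cG_1\subseteq\cG_2$ implies $R_C(\cG_1)\subseteq R_C(\cG_2)$. The next fact is well known; for $\mu$-separation it is part of Lemma E.1 in \citet{mogensen2023}.

\begin{lem}
\label{lem:strict}
If $(\gamma,\delta)\in R_C(\cG)$, then $\cG$ has a strict walk from $\gamma$ to $\delta$ given $C$.
\end{lem}

\begin{proof}
Take a $\mu$-connecting walk. For each collider $\rho\notin C$, choose a shortest directed walk from $\rho$ into $C$, ending at $\kappa$, say, and replace this occurrence of $\rho$ by $\rho\rightarrow\cdots\rightarrow\kappa\leftarrow\cdots\leftarrow\rho$. The inserted nodes are the collider $\kappa\in C$ and noncolliders outside $C$.
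\end{proof}

\subsection{Independence models and weak equivalence}

The \emph{independence model} $\cI(\cG)$ consists of the triples $(A,B,C)$ of subsets of $V$ for which $A\times B$ is disjoint from $R_C(\cG)$. For such a triple, $B$ is said to be \emph{$\mu$-separated} from $A$ given $C$.

\begin{defn}[Homogeneous weak equivalence]
A set of triples, $\cJ$, is \emph{homogeneous} if $\cJ=\{(A,B,C):A,B\subseteq V,\ C\in\cC\}$ for some collection, $\cC$, of subsets of $V$. Two DMGs on $V$ are \emph{$\cJ$-weakly equivalent} if $\cI(\cG_1)\cap\cJ=\cI(\cG_2)\cap\cJ$, that is, if
\[
R_C(\cG_1)=R_C(\cG_2)\quad\text{for all }C\in\cC.
\]
The class of $\cG$ is denoted by $[\cG]_\cJ$.
\end{defn}

Taking all subsets of $V$ gives \emph{Markov equivalence}, and taking those of size at most $k$ gives \emph{$k$-weak equivalence}. A \emph{greatest element} of a class is a member that contains every member. It is then also the only maximal element.

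\section{Greatest elements of weak equivalence classes}
\label{sec:greatest}

\subsection{Potential parents and potential siblings as rules}

An edge which is traversed from $\alpha$ to $\beta$ appears as $\alpha\rightarrow\beta$, $\alpha\leftrightarrow\beta$, or $\alpha\leftarrow\beta$. We attach two rules to each of these.

\begin{defn}[$C$-closed relation]
\label{def:rules}
Let $C\subseteq V$, and let $R$ be a binary relation on $V$. We say that $R$ is \emph{$C$-closed under the edge $e$} if, for each of the two directions in which $e$ can be traversed, the rules in the corresponding row below hold for all $\gamma,\delta\in V$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\alpha\rightarrow\beta
& \mathrm{(r1)}\ \ \alpha\notin C\ \Rightarrow\ \alpha\rel\beta
& \mathrm{(r2)}\ \ \alpha\notin C,\ \gamma\rel\alpha\ \Rightarrow\ \gamma\rel\beta\\
\alpha\leftrightarrow\beta
& \mathrm{(r3)}\ \ \alpha\notin C\ \Rightarrow\ \alpha\rel\beta
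& \mathrm{(r4)}\ \ \alpha\in C,\ \gamma\rel\alpha\ \Rightarrow\ \gamma\rel\beta\\
\alpha\leftarrow\beta
& \mathrm{(r5)}\ \ \alpha,\beta\notin C,\ \beta\rel\delta\ \Rightarrow\ \alpha\rel\delta
& \mathrm{(r6)}\ \ \alpha\in C,\ \beta\notin C,\ \gamma\rel\alpha,\ \beta\rel\delta\ \Rightarrow\ \gamma\rel\delta
\end{array}
\]
\end{defn}

These are the conditions in Definitions 5.1 and 5.2 of \citet{mogensen2023}, written in terms of connection instead of separation. For a bidirected edge, the two directions of (r3) make up (cs1), and the two directions of (r4) are (cs2) and (cs3). For a directed edge, the forward rules (r1) and (r2) are (cp1) and (cp2), and the backward rules (r5) and (r6) are (cp4) and (cp3).\footnote{Condition (cp3) is printed with $\gamma,\delta\in C$, which would make it vacuous. The intended range is $V$, as in its graphical restatement in Proposition 5.4 of that paper.} Thus $R_C(\cG)$ is $C$-closed under $\alpha\leftrightarrow\beta$ exactly when $\alpha$ and $\beta$ are \emph{$C$-potential siblings} in $\cI(\cG)$, and under $\alpha\rightarrow\beta$ exactly when $\alpha$ is a \emph{$C$-potential parent} of $\beta$.

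\subsection{Existence of greatest elements}

\begin{lem}
\label{lem:least}
Let $\cG=(V,E)$ be a DMG and let $C\subseteq V$. Then $R_C(\cG)$ is the smallest relation on $V$ which is $C$-closed under every edge of $\cG$.
\end{lem}

\begin{proof}
Consider a walk
\begin{equation}
\label{eq:cut}
\underbrace{\gamma\ \cdots\ \alpha}_{\omega_1}\ \overset{e}{\sim}\ \underbrace{\beta\ \cdots\ \delta}_{\omega_2}
\end{equation}
in which $\omega_1$ is trivial or strict, while $\omega_2$ is trivial if $e$ has a head at $\beta$ and strict if $e$ has a tail at $\beta$. Such a walk corresponds to one rule. The row is given by $e$, and the column is the left one if $\omega_1$ is trivial and the right one otherwise. The walk is strict if and only if $\alpha$ and $\beta$ meet the conditions on membership of $C$ in that rule. Indeed, the walk always ends with a head. In the left column, $\alpha$ is its first node. In the right column, $\alpha$ is entered with a head, so it is a collider exactly when $e$ has a head at $\alpha$. In the last row, $\beta$ is a noncollider.

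Suppose that the premises of a rule hold for $R_C(\cG)$ and an edge $e\in E$. Lemma \ref{lem:strict} supplies the nontrivial pieces in \eqref{eq:cut}, and the resulting strict walk gives the conclusion of the rule. Hence $R_C(\cG)$ is $C$-closed under $e$.

Now let $R$ be $C$-closed under every edge of $\cG$. We show by induction on the length that $\gamma\rel\delta$ for every strict walk from $\gamma$ to $\delta$. \emph{Cut the walk at the last edge, $e$, such that the part before $e$ is trivial or ends with a head.} The first edge qualifies, so $e$ exists. In the notation of \eqref{eq:cut}, $\omega_1$ is trivial or strict. If $\omega_2$ is trivial, then $e$ has a head at $\beta=\delta$. If not, then $e$ has a tail at $\beta$, as the next edge would otherwise qualify. In that case $\beta$ is a noncollider, so $\beta\notin C$ and $\omega_2$ is strict. The walk is therefore of the kind considered above. By induction, $R$ relates the endpoints of each nontrivial piece, and the corresponding rule gives $\gamma\rel\delta$.
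\end{proof}

\begin{exmp}
Let $C=\{2,3\}$. The strict walk $1\rightarrow2\leftrightarrow3\leftarrow4\leftarrow5\rightarrow6$ is cut at $3\leftarrow4$, and (r6) derives $1\rel6$ from $1\rel3$ and $4\rel6$. Removing the final edge instead would leave a walk that ends with a tail, and such a walk is not $\mu$-connecting.
\end{exmp}

\begin{thm}[{\citealp[Theorem 5.8]{mogensen2023}}]
\label{thm:greatest}
Let $\cG$ be a DMG on $V$, and let $\cJ$ be homogeneous with collection of conditioning sets $\cC$. Let $\cN$ be the DMG on $V$ which has $\alpha\rightarrow\beta$ exactly when $\alpha$ is a $C$-potential parent of $\beta$ in $\cI(\cG)$ for all $C\in\cC$, and has $\alpha\leftrightarrow\beta$ exactly when $\alpha$ and $\beta$ are $C$-potential siblings in $\cI(\cG)$ for all $C\in\cC$. Then $\cN$ is $\cJ$-weakly equivalent with $\cG$, and it is the greatest element of $[\cG]_\cJ$.
\end{thm}

\begin{proof}
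By definition, $e$ is an edge of $\cN$ if and only if $R_C(\cG)$ is $C$-closed under $e$ for all $C\in\cC$.

Let $\bar\cG\in[\cG]_\cJ$. For each $C\in\cC$, the relation $R_C(\cG)=R_C(\bar\cG)$ is $C$-closed under the edges of $\bar\cG$ by Lemma \ref{lem:least}. Hence $\bar\cG\subseteq\cN$. In particular $\cG\subseteq\cN$, and so $R_C(\cG)\subseteq R_C(\cN)$.

Conversely, for $C\in\cC$ the relation $R_C(\cG)$ is $C$-closed under the edges of $\cN$. Lemma \ref{lem:least}, applied to $\cN$, gives $R_C(\cN)\subseteq R_C(\cG)$. Hence $\cN\in[\cG]_\cJ$.
\end{proof}

We record the case of a single new edge for use in Section \ref{sec:hard}. It is immediate from Lemma \ref{lem:least}.

\begin{cor}
\label{cor:add}
We have $R_C(\cG+e)=R_C(\cG)$ if and only if $R_C(\cG)$ is $C$-closed under $e$.
\end{cor}

\subsubsection{Comparison with the earlier proofs}

The graph $\cN$ is due to \citet{mogensen2023}, and so is the easy half of Lemma \ref{lem:least}, that $R_C(\cG)$ is closed (Propositions 5.5 and 5.6 there). The work in that paper lies in showing that $\cN$ is equivalent with $\cG$. Edges are added one by one, with separate lemmas for the two edge types (Lemmas D.2 and D.3). Each lemma passes from a walk to a so-called route and then branches on how often, and in which direction, the new edge is used. The directed case must also repair colliders that are open only because of the new edge, and for three of its steps it refers to the proof of Lemma 5.8 in \citet{mogensenHansen2020}.

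The last paragraph of the proof of Lemma \ref{lem:least} replaces all of this. It treats both edge types and any number of new edges at once, and ancestry does not enter. When $\cC$ contains all subsets of $V$, it also yields the greatest element of a Markov equivalence class, as found by \citet{mogensenHansen2020}.

\section{Hardness of Markov equivalence}
\label{sec:hard}

We say that $\delta$ is \emph{inseparable} from $\gamma$ in $\cG$ if $(\gamma,\delta)\in R_C(\cG)$ for all $C\subseteq V\setminus\{\gamma\}$. A DMG is \emph{$m$-sparse} if every node is inseparable from at most $m$ nodes and has at most $m$ nodes inseparable from it. \citet[Theorem 3.7]{mogensen2023} stated the next result for $m\geq16$. As there, sparsity is a restriction on the admissible inputs.

\begin{thm}
\label{thm:hard}
Let $m\geq10$. It is coNP-complete to decide whether two $m$-sparse DMGs, $\cG$ and $\cG+e$, are Markov equivalent. This holds when $e$ is required to be bidirected, and also when $e$ is required to be directed.
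\end{thm}

Our argument for membership in coNP applies to any pair of DMGs. Markov equivalence of two arbitrary DMGs, or of two $m$-sparse DMGs, is therefore coNP-complete as well.

\subsection{Construction}

Let $H$ be a Boolean formula in conjunctive normal form with $N\geq1$ clauses, at most three literals in each clause, and at most three occurrences of each variable. Satisfiability is NP-complete for such formulas \citep{tovey1984}. To see this, start from 3SAT, replace the occurrences of any variable that occurs $k>3$ times by new variables $y_1,\ldots,y_k$, and add the clauses $\neg y_i\vee y_{i+1}$, with indices modulo $k$.

We first encode $H$ as a path problem with forbidden pairs, in the manner of \citet{gabow1976}. The undirected graph $\cK$ has a node for each occurrence of a literal, and two further nodes, $a_j$ and $b_j$, for each clause $j$. \emph{Plain edges} join each occurrence in clause $j$ to $a_j$ and to $b_j$, and join $b_j$ to $a_{j+1}$ for $j<N$. \emph{Conflict edges} join occurrences of complementary literals. Put $a=a_1$ and $b=b_N$. A walk in $\cK$ is \emph{consistent} if no two of its nodes, consecutive or not, are joined by a conflict edge. Then
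\begin{equation}
\label{eq:sat}
\text{$H$ is satisfiable}\iff\text{$\cK$ has a consistent walk from $a$ to $b$.}
\end{equation}
Indeed, choosing a true literal in each clause gives such a walk. Conversely, a consistent walk from $a$ to $b$ uses only plain edges, so it visits a literal of every clause, and the literals it visits can all be made true.

The DMG $\cG$ has two \emph{copies}, $x^+$ and $x^-$, of each node $x$ of $\cK$, and two more nodes, $\sigma$ and $\phi$. For all $s,t\in\{+,-\}$, it has the edges
\begin{itemize}
\item[(i)] $x^s\rightarrow x^t$ for each node $x$ of $\cK$;
\item[(ii)] $x^s\leftrightarrow y^s$ for each plain edge $xy$, and $x^s\leftrightarrow y^t$ for each conflict edge $xy$;
\item[(iii)] $\sigma\rightarrow a^+$, \ $\phi\leftrightarrow b^s$, \ and the loop $b^s\leftrightarrow b^s$.
\end{itemize}
Let $e_1$ be the edge $b^+\leftrightarrow b^-$, and let $e_2$ be the edge $\phi\rightarrow b^+$.

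The edges in (ii) form the double cover of a signed graph \citep{zaslavsky1982} in which each conflict edge carries both signs. Thus, a walk along these edges can change sign only at a conflict. We borrow two devices from the reduction of \citet{mogensen2023}: directed $2$-cycles that let a walk move to a parallel node, and the node $\phi$, which handles the directed case. That reduction also uses binary trees, six parallel families of nodes, and long directed cycles. None of these is needed here.

\subsection{Proof of hardness}

\begin{lem}
\label{lem:mirror}
If $H$ is unsatisfiable, then $(\gamma,b^+)\in R_C(\cG)\iff(\gamma,b^-)\in R_C(\cG)$ for all $\gamma$ and $C$.
\end{lem}

\begin{proof}
Let $\rho\mapsto\rho'$ interchange the two copies of each node of $\cK$ and fix $\sigma$ and $\phi$. This map preserves bidirected edges and, by (i), membership of $\an(C)$.

Take a $\mu$-connecting walk from $\gamma$ to a copy of $b$. Let $\rho_0$ be its last noncollider, or its first node if it has no noncollider. Then $\rho_0\notin C$, and the walk ends with
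\[
\rho_0\starrightarrow\rho_1\leftrightarrow\cdots\leftrightarrow\rho_k,\qquad k\geq1,
\]
where the first edge is $\rightarrow$ or $\leftrightarrow$, and $\rho_1,\ldots,\rho_{k-1}\in\an(C)$. It suffices to find a $\mu$-connecting walk from $\gamma$ to $\rho_j'$ for some $1\leq j\leq k$, since we can continue it by $\rho_j'\leftrightarrow\cdots\leftrightarrow\rho_k'$.

Suppose that $\rho_0=\sigma$, so that $\rho_1=a^+$. Until it first meets a copy of $b$, the walk $\rho_1\leftrightarrow\cdots\leftrightarrow\rho_k$ uses only edges from (ii), and it traces a walk from $a$ to $b$ in $\cK$. By \eqref{eq:sat}, there are $1\leq i<j\leq k$ such that $\rho_i$ and $\rho_j$ are copies of the two ends of a conflict edge. Follow the original walk to $\rho_i$, and then take $\rho_i\leftrightarrow\rho_j'$.

Suppose that $\rho_0=\phi$, or that $\rho_0$ is a copy and the first edge is $\rho_0\rightarrow\rho_1$. Then $\cG$ has an edge of the same kind from $\rho_0$ to $\rho_1'$, and we take that edge instead.

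Finally, suppose that $\rho_0$ is a copy and the first edge is $\rho_0\leftrightarrow\rho_1$. Replace this edge by $\rho_0\rightarrow\rho_0'\leftrightarrow\rho_1'$ if $\rho_0'\in C$, and by $\rho_0\leftarrow\rho_0'\leftrightarrow\rho_1'$ if $\rho_0'\notin C$. The edge before $\rho_0$, if there is one, has a tail at $\rho_0$, so $\rho_0$ does not become a collider.
\end{proof}

We also use the following familiar observation, which holds in any DMG:
\begin{equation}
\label{eq:anc}
\text{a $\mu$-connecting walk from $\gamma$ to $\delta$ given $C$ stays within $\an(C\cup\{\gamma,\delta\})$.}
\end{equation}
The reason is that from a noncollider one can follow directed edges along the walk until a collider or an endpoint is reached.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Lemma \ref{lem:least}, the relation $R_C$ of a DMG can be computed in polynomial time: start from the empty relation and apply the rules until no pair is added. A set $C$ for which two DMGs have different relations is therefore a certificate of nonequivalence, and the problem is in coNP.

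The graph $\cG$ is built from $H$ in polynomial time. For $i=1,2$, we show that $\cG$ and $\cG+e_i$ are Markov equivalent if and only if $H$ is unsatisfiable, and that these graphs are $10$-sparse.

\paragraph{$H$ is unsatisfiable:}
Fix $C$. For $e_1$, rule (r3) holds in both directions because $\cG$ contains $b^+\rightarrow b^-$ and $b^-\rightarrow b^+$, and (r4) holds in both directions by Lemma \ref{lem:mirror}. Corollary \ref{cor:add} gives $R_C(\cG+e_1)=R_C(\cG)$.

We may therefore check the rules for $e_2$ using walks in $\cG+e_1$. The edge $\phi\leftrightarrow b^+$ gives (r1). In $\cG+e_1$, the only edges at $\phi$ are $\phi\leftrightarrow b^s$, and $b^+\leftrightarrow b^s$ is an edge for both signs $s$. Hence an endpoint $\phi$ of a walk can be replaced by $b^+$ without changing any head or tail. Doing so at the last node gives (r2). Doing so at the first node of a $\mu$-connecting walk from $\phi$ to $\delta$ gives a walk from $b^+$ to $\delta$ which starts with a head at $b^+$. If $b^+\notin C$, this walk is $\mu$-connecting, which gives (r5). If $b^+\in C$, it can be appended to any $\mu$-connecting walk ending at $b^+$, which gives (r6). Thus $R_C(\cG+e_2)=R_C(\cG)$ as well.

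\paragraph{$H$ is satisfiable:}
Take a consistent walk from $a$ to $b$, and let $C$ consist of both copies of each of its nodes. The positive copies give a walk $\sigma\rightarrow a^+\leftrightarrow\cdots\leftrightarrow b^+$. Continuing it by $b^+\leftrightarrow b^-$, or by $b^+\leftarrow\phi\leftrightarrow b^-$, shows that $(\sigma,b^-)\in R_C(\cG+e_i)$ for $i=1,2$.

Suppose that $\cG$ has a $\mu$-connecting walk from $\sigma$ to $b^-$ given $C$. By \eqref{eq:anc}, it stays within $C\cup\{\sigma\}$. Since the only neighbor of $\sigma$ is $a^+$, some edge on the walk joins a positive and a negative copy in $C$. By consistency, this edge is not bidirected, so it has a tail at a node of $C$. A $\mu$-connecting walk has no such tail. Hence $(\sigma,b^-)\notin R_C(\cG)$.

\paragraph{Sparsity:}
Form $\bar\cK$ from $\cK$ by attaching $\sigma$ to $a$ and $\phi$ to $b$ as leaves. Every node of $\bar\cK$ has degree at most $4$. Let $\pi$ send $x^+$ and $x^-$ to $x$, and let it fix $\sigma$ and $\phi$. In each of $\cG$, $\cG+e_1$, and $\cG+e_2$, the ends of an edge have equal or adjacent images under $\pi$, and the ancestors of a node $\rho$ have images in $\{\pi(\rho),\sigma,\phi\}$.

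If $\delta$ is inseparable from $\gamma$, there is a $\mu$-connecting walk from $\gamma$ to $\delta$ given $\emptyset$. By \eqref{eq:anc}, its image connects $\pi(\gamma)$ to $\pi(\delta)$ within $\{\pi(\gamma),\pi(\delta),\sigma,\phi\}$. As $\sigma$ and $\phi$ are leaves, $\pi(\gamma)$ and $\pi(\delta)$ are equal or adjacent. Given either of $\gamma$ and $\delta$, this leaves at most $2(1+4)=10$ choices for the other.
\end{proof}

\section{Discussion}
\label{sec:discuss}

The potential parent and potential sibling conditions were introduced as a test of whether an edge can be added to a graph. Lemma \ref{lem:least} shows that they also form an inductive definition of $\mu$-connection. This explains why greatest elements exist. Each rule involves only one edge, so edges that are harmless separately are harmless together. Each rule also involves only one conditioning set, so the collection $\cC$ can be arbitrary.

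The argument uses the fact that strictness can be read from a walk without looking at the rest of the graph. The criteria of \citet{manten2025} and \citet{kempf2026} depend on strongly connected components, and our proof does not directly apply to them. We have also not determined the smallest $m$ for which Theorem \ref{thm:hard} holds.

\end{document}
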